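\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\setlist{leftmargin=*}

\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{mcor}[mtheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Scalar Curvature Bounds for K\"ahler-Ricci Flow]{Scalar Curvature Bounds for K\"ahler-Ricci Flow From Singular Metrics}
\author{Claude}
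\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\omega$ be a closed positive current in a K\"ahler class which, outside a closed null set of zero capacity, is a K\"ahler metric with scalar curvature at least $\kappa$. We show that the K\"ahler-Ricci flow smooths $\omega$ and keeps this lower bound, under two conditions on the volume form which are also necessary. In particular, Schoen's conjecture on uniformly Euclidean metrics, which fails for Riemannian metrics in high dimensions, holds for K\"ahler metrics on compact complex manifolds of every dimension, even for singular sets of real codimension two. We also prove that a bounded measurable K\"ahler metric satisfies a distributional scalar curvature lower bound if and only if its K\"ahler-Ricci flow satisfies the same bound.
\end{abstract}

\maketitle

\section{Introduction}

If $(M^m,g_0)$ is a closed Riemannian manifold, then Hamilton's Ricci flow \cite{Ham}
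\begin{equation*}
\partial_t g=-2\Ric(g),\qquad g(0)=g_0,
\end{equation*}
preserves every constant lower bound for the scalar curvature. The flow can also be started from continuous metrics \cite{Sim}, which makes it a natural tool for studying such bounds in low regularity. Bamler \cite{Bam} used it to reprove Gromov's theorem \cite{Gro} that they pass to $C^0$ limits, and Burkhardt-Guim \cite{BG1} used it to define them for continuous metrics.

A basic question is which singular sets are invisible to a scalar curvature lower bound. Call a metric \emph{uniformly Euclidean} if it is bounded above and below by smooth metrics. Schoen conjectured the following \cite[Conjecture 1.5]{LM}: if $M$ carries no metric of positive scalar curvature, then a uniformly Euclidean metric which is smooth with nonnegative scalar curvature outside a submanifold of codimension at least three extends to a smooth Ricci-flat metric. Li and Mantoulidis \cite{LM} proved this for $m=3$, and Kazaras \cite{Kaz} obtained partial results for $m=4$. For special topologies such as the torus, and for the positive mass theorem, see the recent works \cite{WWX,BZ,KWW}. In general the conjecture is false: Cecchini, Frenck and Zeidler \cite{CFZ} found counterexamples with point singularities for all $m\ge 8$. The Ricci flow does remove the singular set if the metric has additional regularity \cite{ShT}, is continuous \cite{LT}, or is close to the Euclidean metric in $L^\infty$ \cite{BG2}.

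A parallel question is whether a lower bound in the distributional sense of \cite{LL} is inherited by smooth approximations. Here too the known results require more than boundedness. Jiang, Sheng and Zhang \cite{JSZ} treat $W^{1,p}$ metrics with $p>m$, and Litzinger and Simon \cite{LS} treat almost continuous $W^{1,p}$ metrics with $p>2$; see also \cite{LLS}.

In this paper we answer both questions for K\"ahler metrics. The K\"ahler--Ricci flow
\begin{equation*}
\partial_t\omega_t=-\Ric(\omega_t)
\end{equation*}
is known to smooth very general closed positive currents \cite{CTZ,ST,GZ17,DL}. However, these constructions regularize the initial potential in a way that does not control its curvature, and the resulting lower bound is only $R\ge -n/t$. The difficulty is to show that no negative scalar curvature enters the flow through the singular set. Our approach is to encode the lower bound as an inequality between volume forms under one step of the implicit Euler scheme for the flow. This inequality extends across the singular set, and it survives regularization.

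We consider the following initial data.

\begin{definition}\label{def:thin}
Let $X$ be a compact K\"ahler manifold of complex dimension $n$, let $S\subset X$ be a closed set of Lebesgue measure zero, and let $\omega$ be a K\"ahler metric on $X\setminus S$. We say that $\omega$ has \emph{thin singularities} along $S$ if the following hold:
\begin{enumerate}
\item \label{def:current} $\omega$ is the restriction of a closed positive current $T=\theta+\ddb\varphi$ on $X$, where $\theta$ is a smooth closed semipositive $(1,1)$-form.
\item \label{def:capacity} $S$ has zero capacity with respect to $\omega$. That is, there are $\chi_j\in C_c^\infty(X\setminus S)$ with $0\le\chi_j\le1$ such that
\begin{equation*}
\chi_j\to1\ \text{almost everywhere},\qquad \int_{X\setminus S}|d\chi_j|^2_\omega\,\omega^n\to0.
\end{equation*}
\end{enumerate}
\end{definition}

Condition \eqref{def:capacity} follows from \eqref{def:current} if $S$ is analytic, or more generally pluripolar. It also holds if $\omega$ is bounded and $S$ has finite $(2n-2)$-dimensional Hausdorff measure; see Lemma \ref{lem:capacity}. Our main theorem determines when such a metric can be smoothed by the flow without losing a scalar curvature lower bound.

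\begin{mtheorem}\label{thm:main}
Let $\omega$ have thin singularities along $S$, and suppose that $R_\omega\ge\kappa$ on $X\setminus S$ for some $\kappa\in\R$. Let $t_0>0$ be such that $[\theta]-2\pi t_0c_1(X)$ is a K\"ahler class. Assume that:
\begin{enumerate}[label=\textnormal{(\alph*)},ref=(\alph*)]
\item \label{hyp:a} $\int_{X\setminus S}\omega^n=\int_X\theta^n$;
\item \label{hyp:b} $\omega^n\ge\dist(\cdot,Z)^N\,dV$ for some smooth volume form $dV$ on $X$, some $N\ge0$, and some proper analytic subset $Z$ whose components $D$ of complex codimension one all satisfy $\int_D\theta^{n-1}=0$.
\end{enumerate}
Then there is a smooth K\"ahler--Ricci flow $(\omega_t)_{t\in(0,t_0)}$ on $X$ with the following properties:
\begin{enumerate}
\item \label{main1} $R_{\omega_t}\ge\kappa$ on $X$ for all $t\in(0,t_0)$.
\item \label{main2} As $t\to0^+$, we have $\omega_t\to T$ weakly on $X$ and $\omega_t\to\omega$ in $C^\infty_{\mathrm{loc}}(X\setminus S)$.
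\item \label{main3} $e^{\kappa t}\omega_t^n\le\omega^n$ on $X\setminus S$. In particular, $\omega^n$ is bounded below by a smooth volume form on $X$.
\item \label{main4} Any K\"ahler--Ricci flow on $X$ which converges weakly to $T$ as $t\to0^+$, and whose scalar curvature is uniformly bounded below, coincides with $\omega_t$.
\end{enumerate}
Conversely, if a flow as in \eqref{main4} exists, then \ref{hyp:a} and \ref{hyp:b} hold, with $Z=\emptyset$.
\end{mtheorem}

\begin{remark}
If $\theta$ is K\"ahler, then every small $t_0$ is allowed, and the condition on $Z$ says that it has complex codimension at least two. Thus \ref{hyp:b} replaces the requirement in \cite{LM} that cone angles in real codimension two be at most $2\pi$. Neither the singular set nor the metric near it is assumed to follow any model. We allow semipositive $\theta$ in order to include resolutions of singular spaces; see Example \ref{ex:spaces}.
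\end{remark}

\begin{remark}
The complex structure is assumed throughout to be smooth across $S$. We make no claim about Riemannian metrics which are K\"ahler only for a complex structure on the complement of $S$. We also do not know whether \ref{hyp:b} follows from the other hypotheses when $S$ is analytic of complex codimension at least two.
\end{remark}

For uniformly Euclidean metrics, the conditions on the current and on its volume are automatic. This gives the K\"ahler case of Schoen's conjecture.

\begin{mcor}\label{cor:schoen}
Let $X$ be a compact complex manifold of complex dimension $n$, and let $S\subset X$ be closed with $\mathcal H^{2n-2}(S)<\infty$. Let $\omega$ be a uniformly Euclidean K\"ahler metric on $X\setminus S$ with $R_\omega\ge\kappa$. Then the following hold:
\begin{enumerate}
\item $\omega$ is the limit in $C^\infty_{\mathrm{loc}}(X\setminus S)$ of uniformly equivalent smooth K\"ahler metrics on $X$ with scalar curvature at least $\kappa$.
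\item If $\kappa=0$ and $X$ admits no K\"ahler metric of positive scalar curvature, then $\omega$ extends to a smooth Ricci-flat K\"ahler metric on $X$.
\end{enumerate}
\end{mcor}

The dimension $2n-2$ is optimal, by Example \ref{ex:sharp}.

Our method also applies to metrics which need not be smooth anywhere. By a \emph{bounded measurable K\"ahler metric} we mean a closed real $(1,1)$-current with $L^\infty$ coefficients which dominates a Hermitian metric. Distributional scalar curvature bounds for such metrics are recalled in Definition \ref{def:distributional}. They require one weak derivative of the volume form, and none of the metric itself.

\begin{mtheorem}\label{thm:distributional}
Let $\omega$ be a bounded measurable K\"ahler metric on a compact complex manifold $X$, and let $\kappa\in\R$. The following are equivalent:
\begin{enumerate}
\item \label{dist1} $R_\omega\ge\kappa$ in the sense of distributions.
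\item \label{dist2} There is a smooth K\"ahler--Ricci flow on $X$ with $R_{\omega_t}\ge\kappa$ which converges weakly to $\omega$ as $t\to0^+$.
\item \label{dist3} $\omega$ is the limit almost everywhere of uniformly equivalent smooth K\"ahler metrics with scalar curvature at least $\kappa$.
\end{enumerate}
\end{mtheorem}

Finally, the rigidity in Corollary \ref{cor:schoen} has a counterpart in every K\"ahler class. It may be compared with the regularity theorem of He and Zeng \cite{HZ} for bounded weak solutions of the constant scalar curvature equation. Here we assume only an inequality, and the metric may be unbounded.

\begin{mcor}\label{cor:csck}
In Theorem \ref{thm:main}, suppose in addition that $\theta$ is K\"ahler, that $\varphi$ is bounded, and that $\kappa$ is the average scalar curvature $2\pi n\,c_1(X)\cdot[\theta]^{n-1}/[\theta]^n$ of the class. Then $\omega$ extends to a smooth K\"ahler metric of constant scalar curvature on $X$.
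\end{mcor}

\noindent\textbf{Overview.} Section \ref{sec:prelim} contains the results from pluripotential theory that we use, and some elementary properties of flows with scalar curvature bounded below.

In Section \ref{sec:approx} we study the equation $\widehat\omega+h\Ric(\widehat\omega)=\eta$, which is one step of Rubinstein's Ricci iteration \cite{Rub} and is also the continuity equation of La Nave and Tian \cite{LNT}. Its trace gives $hR_{\widehat\omega}\ge\log(\eta^n/\widehat\omega^n)$, and the right side does not involve the curvature of $\eta$. We show that if this step shrinks the volume form of $T$ by a factor $e^{-\kappa h}$, then $T$ has smooth approximations with scalar curvature almost at least $\kappa$. We then estimate the flows which start from them.

In Section \ref{sec:comparison} we prove this volume comparison. Its failure is measured by a subsolution of $\Delta_\omega w=w/h$ on the regular part, which we show to be nonpositive by a cutoff argument. The function $w$ is similar to the combinations of potentials and volume ratios used by Chen and Cheng \cite{CC1}.

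In Section \ref{sec:flow} we pass to the limit and prove Theorem \ref{thm:main}. We then derive the remaining results and give examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions and notation}

Manifolds are connected, and $C$ denotes a constant which may change from line to line. Distances and Hausdorff measures on $X$ refer to a fixed smooth metric, with $\dist(\cdot,\emptyset)=1$.

\medskip
\paragraph{\emph{K\"ahler geometry.}}
For a volume form $\Omega$ we write $\Ric(\Omega)=-\ddb\log\Omega$. For a K\"ahler form $\omega$ we set
\begin{equation*}
\Ric(\omega)=\Ric(\omega^n),\qquad R_\omega=\tr_\omega\Ric(\omega),\qquad \Delta_\omega u=\tr_\omega\ddb u.
\end{equation*}
Thus $R_\omega$ is half of the Riemannian scalar curvature. Along the K\"ahler--Ricci flow,
\begin{equation}\label{eq:Revolution}
\partial_t\log\omega_t^n=-R_{\omega_t},\qquad (\partial_t-\Delta_{\omega_t})R_{\omega_t}=|\Ric(\omega_t)|^2.
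\end{equation}

\paragraph{\emph{Reference forms.}}
We fix $X$, a closed positive current $T=\theta+\ddb\varphi$ with $\theta\ge0$ and $\varphi\le0$, and $t_0>0$ such that $[\theta]-2\pi t_0c_1(X)$ is K\"ahler. By the $\partial\bar\partial$-lemma, there is a smooth volume form $\Omega$ with $\int_X\Omega=1$ for which $\beta:=\theta-t_0\Ric(\Omega)$ is a K\"ahler form. Then
\begin{equation}\label{eq:thetat}
\theta_t:=\theta-t\Ric(\Omega)=\Bigl(1-\frac t{t_0}\Bigr)\theta+\frac t{t_0}\beta
\end{equation}
is K\"ahler for $t\in(0,t_0]$. In the setting of Definition \ref{def:thin} we write $U=X\setminus S$.

\subsection{Currents of full volume and Monge--Amp\`ere equations}

We write $\langle\cdot\rangle$ for the non-pluripolar product of closed positive $(1,1)$-currents \cite{BEGZ}. It is multilinear, local in the plurifine topology, and does not charge pluripolar sets. For bounded potentials it is the product of Bedford and Taylor \cite{BT}, which is continuous along uniformly bounded decreasing sequences. One always has $\int_X\langle T^n\rangle\le\int_X\theta^n$.

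\begin{definition}
We say that $T$ has \emph{full volume} if $\langle T^n\rangle=e^F\Omega$ for a measurable function $F$ which is finite almost everywhere, and $\int_Xe^F\Omega=\int_X\theta^n$.
\end{definition}

Under hypothesis \ref{hyp:a} of Theorem \ref{thm:main}, the measure $\langle T^n\rangle$ has no mass left for $S$. Hence $T$ has full volume, with $F=\log(\omega^n/\Omega)$ on $U$.

\begin{lemma}[Darvas--Di Nezza--Lu]\label{lem:DDL}
If $T$ has full volume, then:
\begin{enumerate}
\item \label{DDL1} $e^{-p\varphi}\in L^1(X)$ for every $p>0$;
\item \label{DDL2} $\int_X\langle\Theta\wedge T^{n-1}\rangle=\int_X\langle\Theta\rangle\wedge\theta^{n-1}$ for every closed positive current $\Theta$ in a K\"ahler class.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim is contained in \cite[Theorem 1.1]{DDL1}. By \cite[Theorem 1.2]{DDL1}, the $\theta$-plurisubharmonic envelopes of $\min\{\varphi+k,0\}$ increase almost everywhere to $0$ as $k\to\infty$. Each of them differs from $\varphi$ by a bounded function. Total masses of non-pluripolar products are unchanged by bounded modifications of the potentials, and are continuous along increasing sequences \cite[Section 2]{DDL2}. This gives the second claim.
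\end{proof}

We will use the following standard results.

\begin{theorem}\label{thm:MA}
Let $\alpha$ be a K\"ahler form on $X$, and let $f\in L^2(X)$ be positive almost everywhere.
\begin{enumerate}
\item \label{MA1} \textnormal{(\cite{Yau,Kol98,EGZ})} For $\lambda>0$, the equation $(\alpha+\ddb u)^n=e^{\lambda u}f\Omega$ has a unique continuous $\alpha$-plurisubharmonic solution. The same holds for $\lambda=0$, up to an additive constant, if $\int_Xf\Omega=\int_X\alpha^n$. The solution is smooth if $f$ is smooth and positive.
\item \label{MA2} \textnormal{(\cite[Lemma 2.5]{DDL1})} If $\lambda>0$ and $u'$ is $\alpha$-plurisubharmonic with $\langle(\alpha+\ddb u')^n\rangle\ge e^{\lambda u'}f\Omega$, then $u'\le u$.
\item \label{MA3} \textnormal{(\cite{Kol98,Kol03})} If $\lambda=0$, the oscillation of $u$ is bounded in terms of $\|f\|_{L^2}$, uniformly for $\alpha$ in a compact family of K\"ahler forms. For fixed $\alpha$, the map $f\mapsto u-\sup_Xu$ is continuous from $L^2$ to $C^0$.
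\item \label{MA4} \textnormal{(\cite{Kol03,Din})} If $T_1,T_2$ are closed positive $(1,1)$-currents with locally bounded potentials on an open subset of $X$, and $T_j^n=f_j\Omega$, then $T_1\wedge T_2^{n-1}\ge f_1^{1/n}f_2^{1-1/n}\Omega$.
\end{enumerate}
\end{theorem}

We refer to \eqref{MA2} as the comparison principle, and to $u'$ as a subsolution.

\begin{lemma}\label{lem:capacity}
Let $S\subset X$ be closed and let $\omega$ be a K\"ahler metric on $X\setminus S$. Then $S$ has zero capacity with respect to $\omega$ in each of the following cases:
\begin{enumerate}
\item $S$ is pluripolar and $\omega=T|_{X\setminus S}$;
\item $\mathcal H^{2n-2}(S)<\infty$ and $\omega$ is bounded above by a smooth Hermitian metric on $X$.
\end{enumerate}
The second case does not require $X$ to be K\"ahler.
\end{lemma}

\begin{proof}
By mollification, it suffices to find compactly supported cutoffs in $W^{1,2}$. In the first case, there is a $\beta$-plurisubharmonic function $\sigma\le0$ with $S\subset\{\sigma=-\infty\}$ \cite{GZ05}. Set $\sigma_j=\max\{\sigma,-j\}$ and $\chi_j=1+\sigma_j/j$. Then $\chi_j$ vanishes near $S$ and tends to $1$ almost everywhere. For $T_k=\theta+\ddb\max\{\varphi,-k\}$, integration by parts gives
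\begin{equation*}
\int_X\sqrt{-1}\partial\chi_j\wedge\bar\partial\chi_j\wedge T_k^{n-1}
\le\frac1{j^2}\int_X(-\sigma_j)(\beta+\ddb\sigma_j)\wedge T_k^{n-1}\le\frac1j\int_X\beta\wedge\theta^{n-1}.
\end{equation*}
Since $T_k=\omega$ on $U\cap\{\varphi>-k\}$, the claim follows on letting $k\to\infty$.

In the second case, $S$ has zero capacity for any smooth metric \cite[Section 4.7]{EG}. The form $\sqrt{-1}\partial\chi\wedge\bar\partial\chi\wedge\omega^{n-1}$ is monotone in $\omega$, so the same cutoffs work for $\omega$.
\end{proof}

\subsection{Flows with scalar curvature bounded below}

Along the flow, a scalar curvature lower bound amounts to concavity in time of the potential, up to a quadratic term. We write $T_{\mathrm{ac}}$ for the absolutely continuous part of $T$.

\begin{lemma}\label{lem:flow}
Let $(\omega_t)_{t\in(0,t_1]}$ be a smooth K\"ahler--Ricci flow on $X$ with $R_{\omega_t}\ge\kappa$, which converges weakly to $T$ as $t\to0^+$. Then $\omega_t=\theta_t+\ddb\phi_t$, where $\dot\phi_t=\log(\omega_t^n/\Omega)$, and there is a constant $C$ such that:
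\begin{enumerate}
\item \label{flow1} $\phi_t+Ct$ decreases to $\varphi$ as $t\searrow0$;
\item \label{flow2} $\phi_t\ge(1-t/t_1)\varphi-Ct$ for $t<t_1$;
\item \label{flow3} $e^{\kappa t}\omega_t^n\le T_{\mathrm{ac}}^n$ almost everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $[\omega_t]=[\theta_t]$, we may write $\omega_{t_1}=\theta_{t_1}+\ddb\phi_{t_1}$ and define $\phi_t$ by integrating $\dot\phi_t=\log(\omega_t^n/\Omega)$. Then $\omega_t=\theta_t+\ddb\phi_t$, and $\ddot\phi_t\le-\kappa$ by \eqref{eq:Revolution}. Integrating back from $t_1$ gives $\dot\phi_t\ge-C$, so $\phi_t+Ct$ decreases as $t\searrow0$. Jensen's inequality gives $\int_X\dot\phi_t\,\Omega\le C$, so the limit is not identically $-\infty$. It is therefore a $\theta$-plurisubharmonic potential of $T$, and equals $\varphi$ after adding a constant. This proves \eqref{flow1}, and \eqref{flow2} follows from the concavity of $t\mapsto\phi_t+\kappa t^2/2$.

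For $s<t$ we have $\omega_s^n\ge e^{\kappa(t-s)}\omega_t^n$. If $a$ is a positive $(1,1)$-form with constant coefficients in a chart, then the arithmetic-geometric mean inequality gives
\begin{equation*}
\tr_a\omega_s\ge n\bigl(e^{\kappa(t-s)}\omega_t^n/a^n\bigr)^{1/n}.
\end{equation*}
Letting $s\to0$ gives $\tr_aT_{\mathrm{ac}}\ge n(e^{\kappa t}\omega_t^n/a^n)^{1/n}$ almost everywhere. Optimizing over a countable dense set of forms $a$ proves \eqref{flow3}.
\end{proof}

\section{The approximating solutions}\label{sec:approx}

In this section $T$ is any current of full volume.

\subsection{Construction of the approximating metrics}

For $h\in(0,t_0]$, Lemma \ref{lem:DDL} and Theorem \ref{thm:MA} provide a unique continuous $\theta_h$-plurisubharmonic solution $\psi_h$ of
\begin{equation}\label{eq:psih}
(\theta_h+\ddb\psi_h)^n=e^{(\psi_h-\varphi)/h}\,\Omega.
\end{equation}

\begin{definition}
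We say that $T$ satisfies the \emph{volume comparison with constant $\kappa$} if, for every $h\in(0,t_0]$,
\begin{equation}\label{eq:star}
\psi_h-\varphi\le hF-\kappa h^2\qquad\text{almost everywhere}.
\end{equation}
Equivalently, $(\theta_h+\ddb\psi_h)^n\le e^{-\kappa h}\langle T^n\rangle$.
\end{definition}

We first check that $\psi_h$ approximates $\varphi$.

\begin{lemma}\label{lem:psih}
There is a constant $C$ such that, for all $h\in(0,t_0)$,
\begin{equation*}
\psi_h\ge\varphi-Ch+nh\log(h/t_0),\qquad\int_X(\psi_h-\varphi)\,\Omega\le Ch.
\end{equation*}
\end{lemma}

\begin{proof}
Set $s=h/t_0$ and $\underline\psi=(1-s)\varphi+s\psi_{t_0}+nh\log s$. By \eqref{eq:thetat},
\begin{equation*}
\langle(\theta_h+\ddb\underline\psi)^n\rangle\ge s^n(\beta+\ddb\psi_{t_0})^n=e^{(\underline\psi-\varphi)/h}\,\Omega.
\end{equation*}
The comparison principle gives $\psi_h\ge\underline\psi$, and the first estimate follows since $\varphi\le0$. The second follows by integrating \eqref{eq:psih} and applying Jensen's inequality.
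\end{proof}

The next proposition turns the volume comparison into a curvature bound for smooth metrics.

\begin{prop}\label{prop:approx}
Suppose that $T$ satisfies the volume comparison with constant $\kappa$. For all $h\in(0,t_0)$ and $\delta>0$, there are $\eps\in(0,\delta)$ and a smooth K\"ahler form $\widehat\omega=\theta_h+\eps\beta+\ddb\widehat\psi$ such that
\begin{equation*}
R_{\widehat\omega}\ge\kappa-\delta,\qquad\|\widehat\psi-\psi_h\|_{C^0}\le\delta.
\end{equation*}
\end{prop}

\begin{proof}
\emph{Step 1: continuous approximations.} For $\eps>0$, let $u_\eps$ and then $\psi^\eps$ be the continuous solutions of
\begin{align}
(\theta+\eps\beta+\ddb u_\eps)^n&=e^{u_\eps-\varphi}\min\{e^F,\eps^{-1}e^{-\varphi/h}\}\,\Omega,\label{eq:ueps}\\
(\theta_h+\eps\beta+\ddb\psi^\eps)^n&=e^{(\psi^\eps-u_\eps)/h}\,\Omega.\label{eq:psieps}
\end{align}
They exist by Lemma \ref{lem:DDL}\eqref{DDL1} and Theorem \ref{thm:MA}\eqref{MA1}.

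Both $\varphi$ and $u_{\eps'}$, for $\eps'<\eps$, are subsolutions of \eqref{eq:ueps}. Hence $u_\eps$ decreases as $\eps\searrow0$ to a function $u_0\ge\varphi$. Integrating \eqref{eq:ueps} and applying Fatou's lemma gives
\begin{equation*}
\int_Xe^{u_0-\varphi}e^F\Omega\le\int_X\theta^n=\int_Xe^F\Omega,
\end{equation*}
so $u_0=\varphi$.

It follows that both $\psi_h$ and $\psi^{\eps'}$, for $\eps'<\eps$, are subsolutions of \eqref{eq:psieps}. Thus $\psi^\eps$ decreases to a bounded function which is at least $\psi_h$. By Bedford--Taylor continuity and dominated convergence, this limit solves \eqref{eq:psih}, and so it equals $\psi_h$. By Dini's theorem, $\psi^\eps\to\psi_h$ uniformly. We now fix $\eps\in(0,\delta)$ so small that
\begin{equation}\label{eq:epschoice}
\|\psi^\eps-\psi_h\|_{C^0}\le\frac\delta2\min\{1,h^2\},\qquad\eps^{-1}\ge\sup_Xe^{\psi_h/h+\kappa h}.
\end{equation}

\emph{Step 2: smooth approximations.} Write the right side of \eqref{eq:ueps} as $f\Omega$, with $f\in L^2(X)$. From $u_\eps\ge\varphi$, \eqref{eq:star} and \eqref{eq:epschoice}, we obtain
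\begin{equation*}
f\ge\min\{e^F,\eps^{-1}e^{-\varphi/h}\}\ge e^{(\psi_h-\varphi)/h+\kappa h}\ge e^{(\psi_h-u_\eps)/h+\kappa h}=:g.
\end{equation*}
The function $g$ is continuous and positive. Approximate $g$ uniformly by smooth functions, approximate $f-g$ in $L^2$ by nonnegative smooth functions, and normalize the sum. This produces smooth positive functions $f_j\to f$ in $L^2$ with
\begin{equation*}
\int_Xf_j\Omega=\int_Xf\Omega,\qquad\log f_j\ge\log g-o(1),
\end{equation*}
where $o(1)$ denotes constants which tend to zero as $j\to\infty$.

By Theorem \ref{thm:MA}\eqref{MA1} and \eqref{MA3}, there are smooth K\"ahler forms $\eta_j=\theta+\eps\beta+\ddb u_{\eps,j}$ with $\eta_j^n=f_j\Omega$ and $u_{\eps,j}\to u_\eps$ uniformly. Let $\widehat\omega_j=\theta_h+\eps\beta+\ddb\widehat\psi_j$ be the smooth K\"ahler form solving
\begin{equation}\label{eq:hat}
\widehat\omega_j^n=e^{(\widehat\psi_j-u_{\eps,j})/h}\,\Omega.
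\end{equation}
The comparison principle gives $\|\widehat\psi_j-\psi^\eps\|_{C^0}\le\|u_{\eps,j}-u_\eps\|_{C^0}\to0$.

\emph{Step 3: the scalar curvature.} Applying $-\ddb\log$ to \eqref{eq:hat} gives $h\Ric(\widehat\omega_j)=\eta_j-\widehat\omega_j$. Taking the trace, and using $x-1\ge\log x$ for each eigenvalue, we find
\begin{align*}
hR_{\widehat\omega_j}=\tr_{\widehat\omega_j}\eta_j-n&\ge\log f_j-\frac{\widehat\psi_j-u_{\eps,j}}h\\
&\ge\log g-\frac{\psi^\eps-u_\eps}h-o(1)=\kappa h-\frac{\psi^\eps-\psi_h}h-o(1).
\end{align*}
By \eqref{eq:epschoice}, the form $\widehat\omega_j$ has the required properties for large $j$.
\end{proof}

\subsection{Uniform estimates for positive times}\label{subsec:uniform}

Assume the volume comparison with constant $\kappa$. Lemma \ref{lem:psih} and Proposition \ref{prop:approx} give positive numbers $h_i,\eps_i,\delta_i\to0$ and K\"ahler forms $\theta_{h_i}+\eps_i\beta+\ddb\widehat\psi_i$ with scalar curvature at least $\kappa-\delta_i$, such that
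\begin{equation}\label{eq:initial}
\widehat\psi_i\ge\varphi-\delta_i,\qquad\int_X(\widehat\psi_i-\varphi)\,\Omega\le\delta_i.
\end{equation}
We start the K\"ahler--Ricci flow from these forms at time $h_i$:
\begin{equation*}
\omega_i(t)=\theta_t+\eps_i\beta+\ddb\phi_i(t),\qquad\dot\phi_i=\log\frac{\omega_i^n}\Omega,\qquad\phi_i(h_i)=\widehat\psi_i.
\end{equation*}
The classes remain K\"ahler, so the solution exists on $[h_i,t_0]$ by \cite{TZ}. By \eqref{eq:Revolution} and the maximum principle,
\begin{equation}\label{eq:concave}
-\ddot\phi_i=R_{\omega_i}\ge\kappa-\delta_i.
\end{equation}

\begin{prop}\label{prop:uniform}
For $0<a<b<t_0$ and all large $i$, the metrics $\omega_i$ are uniformly equivalent to $\beta$ on $X\times[a,b]$, and the potentials $\phi_i$ are bounded there in every $C^k$ norm, independently of $i$.
\end{prop}

\begin{proof}
Jensen's inequality gives $\int_X\dot\phi_i\,\Omega\le C$, and therefore
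\begin{equation}\label{eq:mean}
\int_X(\phi_i(t)-\varphi)\,\Omega\le\delta_i+Ct.
\end{equation}
The functions $\phi_i(t)$ are $C\beta$-plurisubharmonic, so it follows that $\sup_X\phi_i(t)\le C$.

From now on, constants may depend on $a$ and $b$, and we assume $h_i\le a/2$. By \eqref{eq:concave} and \eqref{eq:initial},
\begin{equation*}
(t-h_i)\dot\phi_i(t)\le\phi_i(t)-\widehat\psi_i+C\le\phi_i(t)-\varphi+C.
\end{equation*}
For $t\in[a,t_0]$ this gives
\begin{equation*}
\omega_i(t)^n\le C\exp\Bigl(\frac{\sup_X\phi_i(t)}{t-h_i}\Bigr)e^{-2\varphi/a}\,\Omega.
\end{equation*}
Integrating over $X$ shows that $\sup_X\phi_i(t)\ge-C$. The same inequality bounds $\omega_i(t)^n/\Omega$ in $L^2$, so Theorem \ref{thm:MA}\eqref{MA3} yields $|\phi_i|\le C$ on $X\times[a,t_0]$. Since $a$ is arbitrary and $\ddot\phi_i\le C$, it follows that $|\dot\phi_i|\le C$ on $X\times[a,b]$.

The second order estimate is now as in \cite{ST,SzT}. We have
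\begin{gather*}
(\partial_t-\Delta_{\omega_i})\log\tr_\beta\omega_i\le C\tr_{\omega_i}\beta,\\
(\partial_t-\Delta_{\omega_i})\phi_i=\dot\phi_i-n+\tr_{\omega_i}(\theta_t+\eps_i\beta)\ge\frac a{t_0}\tr_{\omega_i}\beta-C,
\end{gather*}
and the bound for $\dot\phi_i$ gives $\tr_\beta\omega_i\le C(\tr_{\omega_i}\beta)^{n-1}$. For large $A$, the function $Q=(t-a)\log\tr_\beta\omega_i-A\phi_i$ therefore satisfies
\begin{equation*}
(\partial_t-\Delta_{\omega_i})Q\le C-\tr_{\omega_i}\beta.
\end{equation*}
The maximum principle bounds $Q$ from above. Together with the bound for $\dot\phi_i$, and since $a$ is arbitrary, this proves uniform equivalence. The higher order bounds follow from the interior estimates of \cite{SW}.
\end{proof}

\section{The volume comparison across the singular set}\label{sec:comparison}

We now derive \eqref{eq:star} from a scalar curvature lower bound. Fix $h\in(0,t_0]$, and set
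\begin{equation*}
w=\psi_h-\varphi-hF+\kappa h^2,\qquad\omega'=\theta_h+\ddb\psi_h.
\end{equation*}
Our goal is to show that $w\le0$.

\subsection{Metrics with thin singularities}

In this subsection we assume the hypotheses of Theorem \ref{thm:main}. The function $w$ is then continuous on $U$ and belongs to $W^{1,2}_{\mathrm{loc}}(U)$.

\begin{lemma}\label{lem:subsolution}
We have $\Delta_\omega w\ge w/h$ on $U$ in the sense of distributions.
\end{lemma}

\begin{proof}
Equation \eqref{eq:psih} reads $(\omega')^n=e^{w/h-\kappa h}\omega^n$. By Theorem \ref{thm:MA}\eqref{MA4},
\begin{equation}\label{eq:mixed}
n\,\omega'\wedge\omega^{n-1}\ge ne^{(w/h-\kappa h)/n}\omega^n\ge\Bigl(n+\frac wh-\kappa h\Bigr)\omega^n.
\end{equation}
On the other hand, $\ddb F=\Ric(\Omega)-\Ric(\omega)$, and hence
\begin{equation*}
\ddb w=\omega'-\omega+h\Ric(\omega).
\end{equation*}
Taking the trace with respect to $\omega$, and using \eqref{eq:mixed} and $R_\omega\ge\kappa$, proves the claim.
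\end{proof}

The function $w$ is not known to be bounded above, so we need to control its growth. By \cite[Lemma 2.1]{DP}, there is a quasi-plurisubharmonic function $\rho\le0$ which is smooth on $X\setminus Z$ and has logarithmic poles along $Z$. We take $\rho=0$ if $Z=\emptyset$. After multiplying $\rho$ by a constant, hypothesis \ref{hyp:b} gives $F\ge\rho-C$. Therefore
\begin{equation}\label{eq:growth}
w\le C-v,\qquad\text{where } v:=\varphi+t_0\rho\le0.
\end{equation}
The next lemma says that $v$ has no flux through the singular set.

\begin{lemma}\label{lem:energy}
As $k\to\infty$,
\begin{equation*}
\int_{U\cap\{v>-k\}}|dv|^2_\omega\,\omega^n=o(k).
\end{equation*}
\end{lemma}

\begin{proof}
Choose $A>0$ such that $\Theta=A\beta+t_0\ddb\rho$ is positive. Set
\begin{equation*}
\gamma=\theta+A\beta,\qquad M=\int_X\gamma\wedge\theta^{n-1},\qquad\mu=\langle(\gamma+\ddb v)\wedge T^{n-1}\rangle.
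\end{equation*}
By the support theorem, $\Theta-\langle\Theta\rangle=\mathbf 1_Z\Theta$ is a linear combination of the currents of integration along the components of $Z$ of codimension one. By \ref{hyp:b}, it pairs to zero with $\theta^{n-1}$. Multilinearity and Lemma \ref{lem:DDL}\eqref{DDL2} now give
\begin{equation*}
\mu(X)=\int_X\langle T^n\rangle+\int_X\langle\Theta\wedge T^{n-1}\rangle=\int_X\theta^n+\int_X\Theta\wedge\theta^{n-1}=M.
\end{equation*}

Let $v_k=\max\{v,-k\}$ and $T_k=\theta+\ddb\max\{\varphi,-k\}$. The measure $\mu_k=(\gamma+\ddb v_k)\wedge T_k^{n-1}$ has mass $M$. Since $v\le\varphi$, it agrees with $\mu$ on $\{v>-k\}$. For $0<s\le k$, integration by parts on $X$ gives
\begin{align*}
\int_{U\cap\{v>-k\}}\sqrt{-1}\partial v\wedge\bar\partial v\wedge\omega^{n-1}
&\le\int_X\sqrt{-1}\partial v_k\wedge\bar\partial v_k\wedge T_k^{n-1}\\
&\le\int_X(-v_k)\,d\mu_k\le sM+k\bigl(M-\mu(\{v>-s\})\bigr).
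\end{align*}
Divide by $k$, let $k\to\infty$, and then let $s\to\infty$. The last bracket tends to zero, because $\mu$ has mass $M$ and does not charge $\{v=-\infty\}$.
\end{proof}

\begin{prop}\label{prop:comparison}
Under the hypotheses of Theorem \ref{thm:main}, the current $T$ satisfies the volume comparison with constant $\kappa$.
\end{prop}

\begin{proof}
All integrals and $L^2$ norms in this proof are taken on $(U,\omega)$. The maximum of two subsolutions is a subsolution, so $u=\max\{w,0\}$ satisfies $\Delta_\omega u\ge u/h\ge0$ by Lemma \ref{lem:subsolution}. Define
\begin{equation*}
\xi_k=\min\{1,\max\{0,2+v/k\}\}.
\end{equation*}
This function is locally Lipschitz on $U$. It equals $1$ on $\{v\ge-k\}$ and vanishes on $\{v\le-2k\}$, and Lemma \ref{lem:energy} gives $\|d\xi_k\|_{L^2}^2=o(1/k)$. With $\chi_j$ as in Definition \ref{def:thin}, the function $\zeta_{j,k}=\chi_j\xi_k$ has compact support in $U$, and
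\begin{equation*}
\limsup_{j\to\infty}\|d\zeta_{j,k}\|_{L^2}\le\|d\xi_k\|_{L^2}.
\end{equation*}

Testing $\Delta_\omega u\ge0$ with $\zeta_{j,k}^2u$ gives the Caccioppoli inequality
\begin{equation*}
\int\zeta_{j,k}^2|du|^2\le4\int u^2|d\zeta_{j,k}|^2.
\end{equation*}
By \eqref{eq:growth}, $u\le C+2k$ on the support of $\zeta_{j,k}$. Letting $j\to\infty$, we obtain
\begin{equation}\label{eq:caccioppoli}
\int_{\{v\ge-k\}}|du|^2\le4(C+2k)^2\|d\xi_k\|_{L^2}^2=o(k).
\end{equation}
Next we test $\Delta_\omega u\ge u/h$ with $\zeta_{j,k}$ and let $j\to\infty$. Using \eqref{eq:caccioppoli} with $2k$ in place of $k$, we find
\begin{equation*}
\frac1h\int_{\{v\ge-k\}}u\le\|d\xi_k\|_{L^2}\Bigl(\int_{\{v\ge-2k\}}|du|^2\Bigr)^{1/2}=o(k^{-1/2})\,o(k^{1/2}).
\end{equation*}
Letting $k\to\infty$ gives $u=0$. Since $S$ has measure zero, this is \eqref{eq:star}.
\end{proof}

\subsection{Bounded measurable metrics}

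We first check that these metrics fit into the setting of Section \ref{sec:prelim}.

\begin{lemma}\label{lem:bounded}
Let $\omega$ be a bounded measurable K\"ahler metric on a compact complex manifold $X$. Then $\omega=\theta+\ddb\varphi$, where $\theta$ is a smooth K\"ahler form and $\varphi\in W^{2,p}(X)$ for all $p<\infty$. There are smooth functions $\varphi_j\to\varphi$ in every $W^{2,p}$ such that the forms $\theta+\ddb\varphi_j$ are uniformly equivalent to $\theta$. In particular, $T=\omega$ has full volume, with $F=\log(\omega^n/\Omega)\in L^\infty(X)$.
\end{lemma}

\begin{proof}
Patching local potentials, we write $\omega=\theta+\ddb\varphi$ with $\theta$ smooth and closed. Elliptic regularity gives $\varphi\in W^{2,p}$ for all $p<\infty$, and so $\varphi\in C^1$. Mollify $\varphi$ in finitely many charts, and patch the results by a partition of unity to obtain $\varphi_j$. The terms of $\ddb\varphi_j$ which contain derivatives of the partition of unity are controlled by the $C^1$ distance from the mollifications to $\varphi$. They therefore tend to zero uniformly, and $\theta+\ddb\varphi_j$ is uniformly bounded and uniformly positive for large $j$. We replace $\theta$ by one of these forms. The last statement follows by passing to the limit in the volume forms.
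\end{proof}

\begin{definition}\label{def:distributional}
A bounded measurable K\"ahler metric $\omega$ satisfies $R_\omega\ge\kappa$ \emph{in the sense of distributions} if $F=\log(\omega^n/\Omega)$ belongs to $W^{1,2}(X)$ and, for all smooth $\zeta\ge0$,
\begin{equation}\label{eq:distributional}
n\int_X\bigl(\sqrt{-1}\partial\zeta\wedge\bar\partial F+\zeta\Ric(\Omega)\bigr)\wedge\omega^{n-1}\ge\kappa\int_X\zeta\,\omega^n.
\end{equation}
\end{definition}

Since $\omega^{n-1}$ is closed, the left side of \eqref{eq:distributional} is real and independent of $\Omega$. For smooth $\omega$ it equals $\int_X\zeta R_\omega\,\omega^n$.

\begin{prop}\label{prop:comparison2}
If $\omega$ is a bounded measurable K\"ahler metric with $R_\omega\ge\kappa$ in the sense of distributions, then it satisfies the volume comparison with constant $\kappa$.
\end{prop}

\begin{proof}
Here $w\in W^{1,2}(X)\cap L^\infty(X)$, and \eqref{eq:mixed} holds on all of $X$. For smooth $\zeta\ge0$, the identity $\ddb(\psi_h-\varphi)=\omega'-\omega+h\Ric(\Omega)$ and \eqref{eq:distributional} give
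\begin{align*}
-n\int_X\sqrt{-1}\partial\zeta\wedge\bar\partial w\wedge\omega^{n-1}
&\ge n\int_X\zeta\,(\omega'-\omega)\wedge\omega^{n-1}+\kappa h\int_X\zeta\,\omega^n\\
&\ge\frac1h\int_X\zeta w\,\omega^n.
\end{align*}
By density we may take $\zeta=\max\{w,0\}$. The left side is then nonpositive, so $w\le0$ almost everywhere.
\end{proof}

\section{Flowing singular metrics: Proof of Theorem \ref{thm:main}}\label{sec:flow}

\subsection{Taking the limit}

\begin{prop}\label{prop:limit}
Suppose that $T$ has full volume and satisfies the volume comparison with constant $\kappa$. Then there is a smooth K\"ahler--Ricci flow $(\omega_t)_{t\in(0,t_0)}$ on $X$ with $R_{\omega_t}\ge\kappa$ which converges weakly to $T$ as $t\to0^+$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:uniform}, a subsequence of the potentials $\phi_i$ from Subsection \ref{subsec:uniform} converges in $C^\infty_{\mathrm{loc}}(X\times(0,t_0))$. Its limit $\phi_t$ defines a K\"ahler--Ricci flow $\omega_t=\theta_t+\ddb\phi_t$, and $R_{\omega_t}\ge\kappa$ by \eqref{eq:concave}.

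Set $t_1=t_0/2$. For $t\in(h_i,t_1)$ and $s=(t-h_i)/(t_1-h_i)$, inequalities \eqref{eq:concave} and \eqref{eq:initial} give
\begin{equation*}
\phi_i(t)\ge(1-s)\widehat\psi_i+s\phi_i(t_1)-Ct\ge\varphi-\delta_i-Ct.
\end{equation*}
Here we used that $\varphi\le0$ and that $\phi_i(t_1)$ is uniformly bounded. Thus $\phi_t\ge\varphi-Ct$, while \eqref{eq:mean} gives $\int_X(\phi_t-\varphi)\,\Omega\le Ct$. Together these imply $\|\phi_t-\varphi\|_{L^1}\le Ct$.
\end{proof}

Propositions \ref{prop:comparison} and \ref{prop:limit} give the flow in Theorem \ref{thm:main}, together with \eqref{main1} and the weak convergence in \eqref{main2}. Statement \eqref{main3} is Lemma \ref{lem:flow}\eqref{flow3}.

For the converse, suppose that $\widetilde\omega_t$ converges weakly to $T$ and has scalar curvature at least some $\kappa'$. Lemma \ref{lem:flow}\eqref{flow3} gives $\omega^n\ge e^{\kappa't}\widetilde\omega_t^n$ on $U$, which is \ref{hyp:b} with $Z=\emptyset$. Integrating and letting $t\to0$ gives $\int_U\omega^n\ge\int_X\theta^n$. The opposite inequality always holds, so \ref{hyp:a} follows.

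\subsection{Convergence to the initial data}

We now prove smooth convergence on $U$. Constants in this subsection are uniform for $x$ in a compact subset of $U$. By Lemma \ref{lem:flow}, on $U$ we have
\begin{equation}\label{eq:sandwich}
\dot\phi_t\le F-\kappa t,\qquad\varphi-Ct\le\phi_t\le\varphi+tF-\tfrac12\kappa t^2.
\end{equation}
Choose a coordinate ball $B\Subset U$ centered at $x$, with $\omega=\ddb|z|^2$ at $x$, and consider
\begin{equation*}
\underline\phi_t=\varphi+t(F-A|z|^2)-A't^2.
\end{equation*}
For large $A$, \eqref{eq:sandwich} gives $\underline\phi_t\le\phi_t$ on $\partial B$, and the two functions agree at $t=0$. Moreover,
\begin{equation*}
\theta_t+\ddb\underline\phi_t=\omega-t\Ric(\omega)-tA\ddb|z|^2=\omega+O(t).
\end{equation*}
For large $A'$ and small $t$, the function $\underline\phi_t$ is therefore a subsolution of the equation for $\phi_t$. The maximum principle gives $\phi_t(x)\ge\varphi(x)+tF(x)-A't^2$. Concavity in time gives $\dot\phi_t\ge(\phi_{2t}-\phi_t)/t-Ct$. Combining these with \eqref{eq:sandwich}, we conclude that
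\begin{equation}\label{eq:expansion}
\phi_t=\varphi+tF+O(t^2),\qquad\dot\phi_t=F+O(t)
\end{equation}
locally uniformly on $U$.

On $B$, write $\theta=\ddb p$ and set $u=p+\phi_t+t\log\bigl(\Omega/(\ddb|z|^2)^n\bigr)$. Then $\omega_t=\ddb u$ and $\partial_tu=\log\det(u_{j\bar k})$. Let $P$ be the second order Taylor polynomial of $u(\cdot,0)$ at $x$, and define
\begin{equation*}
u^r(z,s)=r^{-2}\bigl(u(rz,r^2s)-P(rz)\bigr),\qquad|z|<1,\quad0<s\le1.
\end{equation*}
By \eqref{eq:expansion}, both $u^r$ and $\partial_su^r$ are $O(r)$. For small $r$ we therefore have $\partial_su^r=G(D^2u^r)$, where
\begin{equation*}
G(D^2q)=\max\{\log\det(\delta_{jk}+q_{j\bar k}),-1\}
\end{equation*}
if $(\delta_{jk}+q_{j\bar k})$ is positive definite, and $G=-1$ otherwise. The operator $G$ is degenerate elliptic and vanishes at $0$, and it is smooth and uniformly elliptic near $0$. For such an operator, solutions which are sufficiently small in $L^\infty$ satisfy a uniform interior $C^{2,\alpha}$ estimate \cite[Theorem 1.1]{Wang}. By interpolation, $D^2u^r(0,1)\to0$ as $r\to0$. Hence $\omega_t\to\omega$ locally uniformly on $U$.

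The spatial difference quotients of $u$ now solve uniformly parabolic linear equations with smooth initial data, and with coefficients which are uniformly continuous up to $t=0$. Local $L^p$ estimates and Schauder estimates show that $u$ is smooth up to $t=0$. This proves Theorem \ref{thm:main}\eqref{main2}.

\subsection{Uniqueness}

For K\"ahler classes, a more general uniqueness theorem is proved in \cite{DL}. Under a scalar curvature lower bound there is the following short argument.

Let $\omega_t$ and $\widetilde\omega_t$ be two flows as in Theorem \ref{thm:main}\eqref{main4}, defined on $(0,t_1]$ with $t_1<t_0$. Let $\phi_t$ and $\widetilde\phi_t$ be their potentials from Lemma \ref{lem:flow}. For small $s>0$, set
\begin{equation*}
\lambda=(1-s/t_0)^{-1},\qquad\Phi_t=\lambda\widetilde\phi_{s+t/\lambda}+nt\log\lambda.
\end{equation*}
By \eqref{eq:thetat}, $\lambda\theta_{s+t/\lambda}=\theta_t+\lambda(s/t_0)\beta$. Hence
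\begin{equation*}
\theta_t+\ddb\Phi_t\le\lambda\widetilde\omega_{s+t/\lambda},\qquad\dot\Phi_t=\log\frac{(\lambda\widetilde\omega_{s+t/\lambda})^n}\Omega.
\end{equation*}
At a spatial maximum of $\phi_t-\Phi_t$ we have $\omega_t\le\lambda\widetilde\omega_{s+t/\lambda}$, and so $\dot\phi_t\le\dot\Phi_t$. Thus $\max_X(\phi_t-\Phi_t)$ is nonincreasing in $t$.

By Lemma \ref{lem:flow}\eqref{flow1} and compactness, this maximum tends to $\max_X(\varphi-\lambda\widetilde\phi_s)$ as $t\to0$. Since $\lambda(1-s/t_1)\le1$ and $\varphi\le0$, Lemma \ref{lem:flow}\eqref{flow2} gives $\lambda\widetilde\phi_s\ge\varphi-Cs$. Therefore $\phi_t\le\Phi_t+Cs$, and letting $s\to0$ yields $\phi_t\le\widetilde\phi_t$. By symmetry, the flows coincide. This completes the proof of Theorem \ref{thm:main}. \qed

\subsection{Uniformly Euclidean metrics and rigidity}

\begin{lemma}\label{lem:equivalent}
In Lemma \ref{lem:flow}, suppose that $T=\omega$ is a bounded measurable K\"ahler metric. Then the metrics $\omega_t$ are uniformly equivalent to $\theta$, and $\omega_t\to\omega$ in $L^2$ as $t\to0^+$.
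\end{lemma}

\begin{proof}
We take $\theta$ and $\varphi_j$ as in Lemma \ref{lem:bounded}, and we may assume $t_1<t_0$. For the upper bound we argue as in \cite{CTZ}. Let $\omega^j_t=\theta_t+\ddb\phi^j_t$ be the smooth flow with $\phi^j_0=\varphi_j$. The maximum principle gives $|\phi^j_t|\le C$. For large $A$, we have
\begin{equation*}
(\partial_t-\Delta_{\omega^j_t})\bigl(\log\tr_\theta\omega^j_t-A\phi^j_t\bigr)\le C-\tr_{\omega^j_t}\theta-A\log\frac{(\omega^j_t)^n}{\theta^n}.
\end{equation*}
The function $y\mapsto y^{-1}+A\log y$ is proper and bounded below on $(0,\infty)$. Thus the eigenvalues of $\omega^j_t$ are bounded at any maximum point with $t>0$, and it follows that $\omega^j_t\le C\theta$.

By Dini's theorem, $\phi_t\to\varphi$ uniformly. The maximum principle then gives $\|\phi^j_t-\phi_t\|_{C^0}\le\|\varphi_j-\varphi\|_{C^0}$, and hence $\omega_t\le C\theta$. The lower bound follows from $e^{\kappa t}\omega_t^n\ge e^{\kappa t_1}\omega_{t_1}^n$.

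By Lemma \ref{lem:flow}\eqref{flow3} and the convergence of total volumes, $\omega_t^n\to\omega^n$ in $L^1$. Since $\int_X\omega_t\wedge\omega^{n-1}=\int_X\theta_t\wedge\theta^{n-1}$, we deduce that
\begin{equation*}
\int_X\Bigl(\tr_\omega\omega_t-n-\log\frac{\omega_t^n}{\omega^n}\Bigr)\omega^n\to0.
\end{equation*}
By uniform equivalence, the integrand is at least $C^{-1}|\omega_t-\omega|_\omega^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:distributional}]
Lemma \ref{lem:bounded} and Propositions \ref{prop:comparison2} and \ref{prop:limit} show that \eqref{dist1} implies \eqref{dist2}. Lemma \ref{lem:equivalent} shows that \eqref{dist2} implies \eqref{dist3}.

Suppose that $\omega_j\to\omega$ as in \eqref{dist3}. The functions $F_j=\log(\omega_j^n/\Omega)$ are uniformly bounded, and
\begin{equation*}
\Delta_{\omega_j}F_j=\tr_{\omega_j}\Ric(\Omega)-R_{\omega_j}\le C.
\end{equation*}
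Multiplying by $\sup_XF_j-F_j$ and integrating bounds $F_j$ in $W^{1,2}$. Thus $F_j\to F$ weakly in $W^{1,2}$, while $\omega_j\to\omega$ in every $L^p$ with $p<\infty$. Inequality \eqref{eq:distributional} therefore passes to the limit.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:schoen}]
Let $\chi_j$ be the cutoffs given by Lemma \ref{lem:capacity}. Then $\chi_j\omega\to\omega$ and $d(\chi_j\omega)=d\chi_j\wedge\omega\to0$ in $L^1(X)$. Hence $\omega$ is closed on $X$, and is a bounded measurable K\"ahler metric. By Lemma \ref{lem:bounded}, Theorem \ref{thm:main} applies with $\theta$ K\"ahler, $Z=\emptyset$ and $t_0$ small. Together with Lemma \ref{lem:equivalent}, this proves the first claim.

Suppose that $\kappa=0$. If some $\omega_t$ were not Ricci-flat, then \eqref{eq:Revolution} and the strong maximum principle would give positive scalar curvature at later times. If $X$ admits no such K\"ahler metric, the flow is therefore static and Ricci-flat, and $\omega=\omega_t$ on $X\setminus S$.
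\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:csck}]
Let $\overline R_t$ be the average scalar curvature of $[\theta_t]$, so that $\kappa=\overline R_0$. Since $R_{\omega_t}\ge\overline R_0$,
\begin{equation}\label{eq:L1}
\int_X|R_{\omega_t}-\overline R_t|\,\omega_t^n\le2(\overline R_t-\overline R_0)\int_X\theta_t^n\longrightarrow0\qquad\text{as }t\to0.
\end{equation}
Writing $\alpha=\theta_t+\ddb u$, the Mabuchi functional of $[\theta_t]$ is
\begin{align*}
\mathcal M_t(u)=\int_X\log\frac{\alpha^n}\Omega\,\alpha^n&+\frac{\overline R_t}{n+1}\sum_{j=0}^n\int_Xu\,\alpha^j\wedge\theta_t^{n-j}\\
&-\sum_{j=0}^{n-1}\int_Xu\Ric(\Omega)\wedge\alpha^j\wedge\theta_t^{n-1-j}.
\end{align*}
Let $u$ be a smooth K\"ahler potential for $\theta$, and hence for $\theta_t$ when $t$ is small. By Berman and Berndtsson \cite{BB}, $\mathcal M_t$ is convex along the weak geodesic from $\phi_t$ to $u$. Its initial slope is at least $\int_X\dot u_0(\overline R_t-R_{\omega_t})\,\omega_t^n$, where the initial velocity satisfies $|\dot u_0|\le\|u-\phi_t\|_{C^0}$. The potentials $\phi_t$ are uniformly bounded for small $t$, so \eqref{eq:L1} gives
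\begin{equation*}
\mathcal M_t(u)\ge\mathcal M_t(\phi_t)-o(1).
\end{equation*}
As $t\to0$, the last two terms of $\mathcal M_t(\phi_t)$ converge to those of $\mathcal M_0(\varphi)$, by Lemma \ref{lem:flow}\eqref{flow1} and Bedford--Taylor continuity. The first term is lower semicontinuous, by \eqref{eq:expansion} and Fatou's lemma. Thus $\mathcal M_0(\varphi)\le\mathcal M_0(u)$.

The infimum of $\mathcal M_0$ over smooth potentials equals its infimum over potentials of finite energy \cite{BDL}, so $\varphi$ is a finite energy minimizer. By Chen and Cheng \cite{CC2}, every such minimizer is the potential of a smooth K\"ahler metric of constant scalar curvature.
\end{proof}

\subsection{Examples}

We conclude with two classes of metrics to which Theorem \ref{thm:main} applies, and with examples showing that its hypotheses cannot be removed.

\begin{example}
Let $\theta$ be K\"ahler, let $S$ be closed and pluripolar, and let $\omega=\theta+\ddb\varphi$ be a K\"ahler metric on $X\setminus S$ with $\varphi$ bounded and $R_\omega\ge\kappa$. Then $\varphi$ extends to a $\theta$-plurisubharmonic function on $X$, whose Monge--Amp\`ere measure does not charge $S$. By Lemma \ref{lem:capacity}, only \ref{hyp:b} remains to be checked. It holds, for instance, for conical metrics with cone angles at most $2\pi$ along a normal crossing divisor.
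\end{example}

\begin{example}\label{ex:spaces}
Let $(Y,\omega_Y)$ be a normal compact K\"ahler space with a resolution $\pi:X\to Y$ such that $K_X$ is $\pi$-ample. Let $\Sigma\subset Y$ be an analytic set of codimension at least two, outside of which $\pi$ is an isomorphism. Suppose that $\omega=\omega_Y+\ddb\varphi$ is a K\"ahler metric on $Y\setminus\Sigma$, with $\varphi$ bounded and
\begin{equation*}
R_\omega\ge\kappa,\qquad\omega^n\ge C^{-1}\dist(\cdot,\Sigma)^N\omega_Y^n.
\end{equation*}
Set $\theta=\pi^*\omega_Y$ and $S=Z=\pi^{-1}(\Sigma)$. Every divisor $D\subset Z$ is contracted by $\pi$, so $\int_D\theta^{n-1}=0$, and \ref{hyp:b} follows from the \L ojasiewicz inequality. Theorem \ref{thm:main} therefore gives a smooth flow on $X$ which emerges from $\omega$ and has scalar curvature at least $\kappa$. The singularities of $Y$ need not be isolated, and $\omega$ need not be conical.
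\end{example}

\begin{example}\label{ex:sharp}
Let $(E,\omega_E)$ be a flat elliptic curve of area one. Let $K\subset E$ be a self-similar Cantor set of arbitrarily small positive dimension $d$, with its natural probability measure $\nu$. The solution of $\ddb q=\nu-\omega_E$ is continuous, and $e^q\omega_E$ has Ricci form $\omega_E$ on $E\setminus K$. Its product with a flat torus is a continuous K\"ahler metric on a complex torus, with positive scalar curvature outside a set of dimension $2n-2+d$. Every smooth K\"ahler metric on the torus has zero total scalar curvature. Thus the capacity condition cannot be dropped from Theorem \ref{thm:main}, and the dimension in Corollary \ref{cor:schoen} is optimal.

If we instead take $\nu$ to be a Dirac mass, we obtain a cone angle greater than $2\pi$ along a divisor. Every hypothesis of Theorem \ref{thm:main} then holds with $\kappa=0$, except for the condition on the components of $Z$, and the conclusion fails.

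Finally, let $n\ge2$ and consider a K\"ahler metric on the blow-up of $X$ at a point, with a small exceptional divisor. Viewed as a metric on the complement of that point, it satisfies every hypothesis of Theorem \ref{thm:main} for some $\kappa$, except for \ref{hyp:a}. By the converse statement, it is not the initial value of a flow on $X$ with scalar curvature bounded below.
\end{example}

\end{document}
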